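\documentclass[10pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Ex}{\mathbf{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\emp}{\varnothing}
\newcommand{\ma}{\mathsf{a}}
\newcommand{\mz}{\mathsf{z}}
\newcommand{\mq}{\mathsf{q}}
\newcommand{\mo}{\mathsf{o}}
\newcommand{\sg}{\operatorname{sg}}
\newcommand{\out}{\mathrm{out}}

\title[Optimal change diagnosis can be uncomputable]{Optimal Detection and Identification of a Change Can Be Uncomputable with Two Alternatives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper asks whether the Bayesian problem of detecting a change in an i.i.d.\ sequence and identifying the new distribution has an optimal strategy that an algorithm can carry out. In general it does not. A single problem is constructed, with two post-change alternatives, a finite alphabet and strictly positive rational parameters, in which no optimal strategy is computable and the optimal stopping region encodes the halting problem. The number of alternatives is the least possible: with one alternative, and in testing two hypotheses without a change, a computable optimal strategy always exists.
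\end{abstract}

\maketitle

\section{Introduction}

Suppose that independent observations $X_1,X_2,\ldots$ follow a known distribution $f_0$ until an unobservable time $\theta$ and a distribution $f_\mu$ from then on, where the unobservable index $\mu$ is one of $M$ alternatives. An observer must raise an alarm soon after $\theta$ and name $\mu$, and pays for delay, for a false alarm and for a wrong name.

Two classical problems are contained in this one. Shiryaev's detection problem \cite{Shiryaev} is solved by one threshold on a posterior probability, and the sequential test of two hypotheses \cite{ABG,WW} by two. Dayanik, Goulding and Poor \cite{DGP07,DGP08} solved the joint problem. They showed that it is optimal to stop when the posterior distribution enters a union of $M$ convex sets determined by an optimality equation, and they approximated these sets by value iteration on a grid. Much of the later work \cite{DPY,Tartakovsky,WF}, like the earlier non-Bayesian work of Nikiforov \cite{Nikiforov} and Lai \cite{Lai}, settles for asymptotic optimality, and the cost of dynamic programming is a standard reason for doing so. This leaves open whether some better method would give an exactly optimal rule that can be implemented.

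We show that no such method exists, even for $M=2$. There is one problem, specified by finitely many positive rational numbers, such that every algorithm has strictly larger Bayes risk than the optimum. The algorithm may be designed for that problem alone and may use unlimited time and memory. The result concerns exact optimality. Strategies within any prescribed positive distance of the minimum risk remain computable, by the truncation bound of \cite{DGP07}.

The closest earlier results concern more general models. For partially observed Markov decision processes, finite-horizon problems are PSPACE-hard \cite{PT} and infinite-horizon threshold problems are undecidable \cite{MHC}. The latter result rests on the emptiness problem for probabilistic automata, for which Rote \cite{Rote} has reduced the number of states to seven, or six with fractional outputs. Kiefer \cite{Kiefer} proved that a threshold problem for the total variation distance of hidden Markov models is undecidable. Boche, Schaefer and Poor \cite{BSP} proved that no algorithm finds a capacity-achieving input for every channel. These theorems exclude an algorithm that serves a whole family of instances. Our conclusion is instead of the kind that Rabin \cite{Rabin} obtained for games: one instance has no computable solution. Moreover, our model has three hidden states, a single irreversible transition, and no control other than stopping.

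Storing words in the digits of products of triangular $3\times3$ matrices is an idea of Paterson \cite{Paterson}, and sums of absolute values over all words carry the undecidable information in \cite{Kiefer}. The main new difficulty is that the observer cannot choose the word. Every word contributes a convex term to the value function, and these terms cannot cancel. We use Tverberg's theorem \cite{Tverberg} to make their unwanted part independent of the computation being simulated.

In Sec.~\ref{sec:statement} we state the problem and define computable strategies. In Sec.~\ref{sec:posterior} we show that a wide class of fixed-point equations in the plane arise from problems with two alternatives. In Sec.~\ref{sec:construction} we build a Turing machine into such an equation and prove the main results, Theorems~\ref{T:main} and~\ref{T:uncomputable}. In Sec.~\ref{sec:special} we show that the two classical problems always have computable solutions, and we discuss finite precision and the limits of the result.

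\section{Problem statement}\label{sec:statement}

We use the model of \cite{DGP07} on a finite alphabet $E$. The change time has distribution
\[
\P\{\theta=0\}=p_0,\qquad \P\{\theta=t\}=(1-p_0)(1-p)^{t-1}p,\quad t\ge1,
\]
with $p_0\in[0,1]$ and $p\in(0,1)$. The index $\mu$ is independent of $\theta$, and $\P\{\mu=i\}=\nu_i>0$ for $i=1,\ldots,M$. Given $(\theta,\mu)$, the observations are independent, and $X_n$ has mass function $f_0$ if $n<\theta$ and $f_\mu$ if $n\ge\theta$.

A \emph{strategy} $\delta=(\tau,d)$ consists of a stopping time of the observations and a decision $d\in\{1,\ldots,M\}$ based on $X_1,\ldots,X_\tau$. Its Bayes risk is
\[
R(\delta)=c\,\E(\tau-\theta)^+ +\E\bigl[a_{0d}\mathbf 1_{\{\tau<\theta\}}+a_{\mu d}\mathbf 1_{\{\theta\le\tau<\infty\}}\bigr],
\]
where $c>0$, $a_{ij}\ge0$ and $a_{ii}=0$. A strategy is \emph{optimal} if it attains $R^*=\inf_\delta R(\delta)$.

We call a problem \emph{rational} if all its parameters are rational. We call it \emph{positive} if $0<p_0<1$ and all the numbers $f_i(e)$ and $a_{ij}$, $i\ne j$, are positive. In a positive problem every word over $E$ has positive probability, and all Kullback--Leibler divergences are finite.

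A strategy is \emph{computable} if some algorithm, given any word of observations that the strategy reaches with positive probability, returns the action taken there: either ``continue'' or a decision. The question is whether every rational problem has a computable optimal strategy.

\section{Posterior analysis and reduction to a fixed-point equation}\label{sec:posterior}

Let $\Pi_n^{(0)}$ be the posterior probability of $\{\theta>n\}$ after $n$ observations, and let $\Pi_n^{(i)}$ be that of $\{\theta\le n,\mu=i\}$. The vector $\Pi_n$ is a Markov process started at $(1-p_0,p_0\nu_1,\ldots,p_0\nu_M)$. Observing $e$ takes the state $\pi$ to the normalization of
\begin{equation}\label{E:update}
\bigl((1-p)\pi_0f_0(e),\ (\pi_1+p\nu_1\pi_0)f_1(e),\ \ldots,\ (\pi_M+p\nu_M\pi_0)f_M(e)\bigr),
\end{equation}
and the sum of these entries is the probability of $e$. Put $h_j(\pi)=\sum_i a_{ij}\pi_i$ and $h=\min_jh_j$. We need the following facts from \cite[Secs.~3 and 4]{DGP07}, proved in \cite{DGP08}. The risk of a strategy is
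\[
R(\delta)=\E\Bigl[\sum_{n<\tau}c(1-\Pi_n^{(0)})+\mathbf 1_{\{\tau<\infty\}}h_d(\Pi_\tau)\Bigr].
\]
The minimum risk $V(\pi)$ from state $\pi$ satisfies
\[
V=\min\{h,W\},\qquad W(\pi)=c(1-\pi_0)+\E_\pi V(\Pi_1).
\]
Both $V$ and $W$ are nonnegative, bounded and concave, and $R^*=V(\Pi_0)$. It is optimal to stop on first entering $\Gamma=\{V=h\}$. Finally, the minimum risk $V^N$ with at most $N$ observations, which is the $N$th value iterate from $h$, satisfies
\begin{equation}\label{E:truncation}
0\le V^N-V\le\bigl(\|h\|^2/c+\|h\|/p\bigr)/N .
\end{equation}
In a rational problem, $V$ and $W$ can therefore be computed to any accuracy at rational states.

\begin{lemma}\label{L:optimal}
A strategy is optimal if and only if, at every word that it reaches with positive probability, it continues when $W<h$, stops when $W>h$, and on stopping chooses $d$ with $h_d=h$.
\end{lemma}

\begin{proof}
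By the definition of $W$, for every $N$,
\[
\E\Bigl[\sum_{n<\tau\wedge N}c(1-\Pi_n^{(0)})+V(\Pi_{\tau\wedge N})\Bigr]=R^*+\E\sum_{n<\tau\wedge N}(W-V)(\Pi_n).
\]
An optimal strategy has finite expected delay. By this identity, so does a strategy that satisfies the stated conditions. In both cases $\tau<\infty$ almost surely, and letting $N\to\infty$ gives
\[
R(\delta)-R^*=\E\sum_{n<\tau}(W-V)(\Pi_n)+\E(h_d-V)(\Pi_\tau).
\]
All terms on the right are nonnegative, and they vanish exactly under the stated conditions.
\end{proof}

Now consider a positive problem with $M=2$. We use the coordinates
\[
x=\frac{\pi_2}{p\nu_2\pi_0},\qquad y=\frac{\pi_1}{p\nu_1\pi_0}.
\]
A symbol $e$ has a \emph{weight} $w_e=(1-p)f_0(e)$ and \emph{ratios} $\lambda_e=f_2(e)/w_e$ and $\lambda'_e=f_1(e)/w_e$. By \eqref{E:update} it acts through the map
\[
A_e(x,y)=\bigl(\lambda_e(1+x),\ \lambda'_e(1+y)\bigr).
\]
Define $G=(h_1-V)/\pi_0$ and $C=(h_1-W)/\pi_0$. Put $b=p\nu_2a_{21}$, $b'=p\nu_1a_{12}$, $a=a_{02}-a_{01}$ and $c_i=cp\nu_i$. Then $h_1/\pi_0=a_{01}+bx$, and $(h_1-h_2)/\pi_0$ is the affine function $L_*=bx-b'y-a$. The optimality equation becomes
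\begin{equation}\label{E:GC}
G=\max\{0,L_*,C\},\qquad C=pa_{01}-b-c_2x-c_1y+\sum_{e\in E}w_e\,G\circ A_e,
\end{equation}
and $V\ge0$ gives $G\le a_{01}+bx$.

We shall prescribe only part of the alphabet. A \emph{system of moves} is a nonempty finite set of symbols with positive rational weights and ratios such that
\[
\lambda_e,\lambda'_e\le\tfrac14,\qquad \varrho:=\sum_{\text{moves}}w_e(1+\lambda_e)<1 .
\]
Every move maps the square $K_0=[0,3]^2$ into itself. Write
\[
Tg=\sum_{\text{moves}}w_e\,g\circ A_e,\qquad g^+=\max\{g,0\},\qquad g^-=\max\{-g,0\}.
\]
The next proposition shows that the remaining symbols can supply a prescribed source term.

\begin{proposition}\label{P:realize}
Let a system of moves be given. Let $\mathcal L$ be a nonempty finite family of functions $L=\alpha_L(1+x)-\beta_L(1+y)-\gamma_L$ with positive rational $\alpha_L,\beta_L,\gamma_L$. Let $m=m_0+m_1(1+x)-m_2(1+y)$ have rational coefficients with $m_2\ge9\sum_L\beta_L$, and put $H=m+\sum_LL^+$. Then there is a positive rational problem with $M=2$, with initial state $(3,3)$ and with the moves among its symbols, such that
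\[
h=h_1,\qquad C=H+TG,\qquad G=C^+\qquad\text{on }K_0 .
\]
Its parameter $p$ can be taken arbitrarily close to $1-\sum_{\mathrm{moves}}w_e$.
\end{proposition}

\begin{proof}
Let $b'=4\sum_L\beta_L$, let $b$ be a large integer, and let $a=b^2$. For a move put $f_2(e)=w_e\lambda_e$ and $f_1(e)=w_e\lambda'_e$. Add the following symbols, where ``rest'' makes the column sum to one over the whole alphabet:
\[
\begin{array}{c|ccc}
 & w & f_2 & f_1\\\hline
e_L\ (L\in\mathcal L) & \gamma_L/a & \alpha_L/b & \beta_L/b'\\
e_1 & 4/a & 1/b & \text{rest}\\
e_2 & 1/a & \text{rest} & 1/4
\end{array}
\]
Then $f_1(e_1)\ge1/4$, and $f:=f_2(e_2)$ stays above $1/2$ and bounded away from $1$ as $b\to\infty$. Put $p=1-\sum_{e\in E}w_e$, $f_0(e)=w_e/(1-p)$, $p_0=3p/(1+3p)$, and
\[
c_2=bf-m_1,\qquad c_1=m_2-b'/4,\qquad pa_{01}=b+m_0+1-c_1-c_2 .
\]
We have $c_1\ge2b'$. For large $b$, both $c_2$ and $a_{01}$ are positive and of order $b$. These equations determine positive rational values of $c,\nu_1,\nu_2$ and all the costs, and the initial state is $(3,3)$. On $K_0$ we have $L_*<0$, so $h=h_1$ and $G=C^+$ there.

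We claim that $G=L_*^+$ on $A_eK_0$ for each added symbol $e$. On $A_{e_2}K_0$ we have $x\ge b^2/2$ and $y\le b^2$. Hence $W/\pi_0\ge c_2x$ is at least of order $b^3$, while $h_2/\pi_0=a_{02}+b'y=O(b^2)$. Stopping is optimal there, which is the claim for $e_2$.

For the other added symbols we bound $C$. Apply $G\le a_{01}+bx$ to the terms of \eqref{E:GC} that come from added symbols. The terms of order $b$ cancel, and on the whole quadrant
\[
C\le k_0(1+x)-c_1(1+y)+TG,
\]
with $k_0>0$ independent of $b$. Let $k_1=k_0/(1-\varrho)$ and $\bar G=k_1(1+x)+(bx-a)^+$. We have $T(1+x)\le\varrho(1+x)$ and
\[
T(bx-a)^+\le\bigl(b(1+x)/4-a\bigr)^+\le(bx-a)^+ .
\]
Thus $k_0(1+x)+T\bar G\le\bar G$, and also $L_*^+\le\bar G$. It follows that $(G-\bar G)^+\le T(G-\bar G)^+$. The supremum of $(G-\bar G)^+/(1+x)$ is finite and at most $\varrho$ times itself, so $G\le\bar G$. Therefore
\[
C\le\bar G-c_1(1+y)\le L_*^++k_1(1+x)-b'(1+y).
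\]
On $A_{e_L}K_0$ and $A_{e_1}K_0$ we have $x=O(b)$, while $y$ is of order $b^2$. So $C<L_*^+$ there for large $b$, and the claim follows.

On $K_0$, the claim shows that the contribution of $e_L$ to the sum in \eqref{E:GC} is $L^+$, that of $e_1$ is $0$, and that of $e_2$ is $bf(1+x)-\frac{b'}4(1+y)-1$. Adding the last of these to $pa_{01}-b-c_2x-c_1y$ gives $m$.
\end{proof}

The solution of this equation can be identified by verification.

\begin{corollary}\label{C:verify}
In the setting of Proposition~\ref{P:realize}, let $K\subset K_0$ be mapped into itself by every move. Let $U$ be bounded and satisfy $U\le H+TU$ on $K_0$, with equality on $K$. Suppose that $U\ge0$ on $A_eK$ for every move $e$. Then $C\ge U$ on $K_0$ and $C=U$ on $K$.
\end{corollary}

\begin{proof}
On $K_0$ we have $U-G\le T(U-G)$, and $T$ is a contraction in the supremum norm. Hence $U\le G$ and $C\ge H+TU\ge U$. On the invariant set $\bigcup_eA_eK$, both $U$ and $G$ solve $g=(H+Tg)^+$, so they agree there. Thus $C=H+TU=U$ on $K$.
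\end{proof}

\section{Construction via queue automata}\label{sec:construction}

In this section we construct moves and a function $U$ that records the outputs of a Turing machine. The function is a sum of positive and negative parts of affine functions. The zero line of each of these stores a queue of letters in its digits. Applying $T$ removes the first letter through the $x$-coordinate and appends letters through the $y$-coordinate.

\subsection{The automaton}

Fix a nondeterministic Turing machine, started on a blank tape, each of whose halting computations outputs a word $\omega\in\{0,2\}^*$ and a sign $\pm1$. Assume that no word is output with both signs. Let $\sg(\omega)$ be the sign with which $\omega$ is output, and $0$ if it never is.

A \emph{queue automaton} has letters $\Sigma=\{0,\ldots,k-1\}$, a finite state set $\mathcal S$, a transition map $\Delta:\mathcal S\times\Sigma\times(\Sigma\cup\Sigma^2)\to\mathcal S$, and a sign $s:\mathcal S\to\{-1,0,1\}$. Every word of length two is an initial queue and has an assigned initial state. From state $\sigma$ and queue $iu$, with first letter $i$, the automaton may pass to state $\Delta(\sigma,i,v)$ and queue $uv$ for \emph{any} $v\in\Sigma\cup\Sigma^2$.

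\begin{lemma}\label{L:queue}
There is a queue automaton with $k\ge3$ and the following properties.

(a) If $(\sigma,iu)$ is reachable and $s(\sigma)\ne0$, then $u\in\omega1^*$ for an output word $\omega$, and $s(\sigma)=\sg(\omega)$.

(b) If the machine can output $\omega$ in $n$ steps, then some $(\sigma,iu)$ with $s(\sigma)\neq0$ and $u\in\omega1^*$ is reachable in a number of steps polynomial in $n$.
\end{lemma}

\begin{proof}
We may assume that the machine has one one-way infinite tape and halts with $0\omega$ followed by blanks on it, the sign being recorded in its state. Let $\Sigma$ contain the tape symbols, the pairs of a tape symbol and a machine state, a marker $\#$, and a letter $1$ with no other use. Write a configuration of the machine after $n$ steps as a row of $n+1$ cells followed by $\#$. The first row has two letters.

Consider a nondeterministic finite control that starts with the first row in its queue. In one pass it removes a row and appends the next. It appends one letter for each cell, guessing the transition and the right neighbor of the cell and checking these guesses as it reads. It treats $\#$ as a blank cell and appends a new $\#$ after it. The control may instead guess that the row is halting and check this in a last pass. In that pass it copies $0\omega$, appends $1$ for each blank and for $\#$, and ends in a final state that carries the sign and has no successor. The queue is then in $0\omega1^*$.

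Regard this control as an automaton that reads the pairs $(i,v)$, and apply the subset construction. Start from the empty set if the initial queue is not the first row. Give a reachable subset the sign of a final state that it contains, and $0$ if it contains none. The queue is determined by its initial value and the pairs $(i,v)$, so the sign is well defined and (a) holds. Since $n$ passes take $O(n^2)$ steps, (b) holds too.
\end{proof}

Let $\mathcal V=\{\emp\}\cup\Sigma\cup\Sigma^2$, where $\emp$ is the empty word. Call the triples $(\sigma,\phi,v)\in\mathcal S\times\{0,1\}\times\mathcal V$ \emph{classes}, and let $J$ be $9k|\mathcal V|+1$ times the number of classes. We shall partition $\{1,\ldots,J\}$ into parts indexed by the classes, and put a rational probability distribution on each part. For now the partition and the distributions are arbitrary.

Fix a rational $w_\mo\in(0,1)$ and a rational $\eps>0$ that is sufficiently small in terms of $k$, $J$ and $w_\mo$. In the rest of this section, constants in $O(\cdot)$ depend only on $k$ and $J$. Put
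\[
\eta=\eps^4,\quad B=\eps^{-8},\quad \zeta=\eps^{24},\quad \rho=k\eps^{16},\quad \chi=\frac{3\rho}{1+\rho},\quad \xi=\frac B{B-1}.
\]
Let $(s_1,s_2,s_4,s_5)=(2,-1,-5,4)$, so that $\sum_ls_l=\sum_lls_l=0$. Let $\alpha\in[-1,1]$ be a rational number, to be chosen later.

We run the automaton at random, with an extra bit $\phi$. The initial queue is uniform on $\Sigma^2$, and $\phi_0=1$. At stage $t$, with state $\sigma_t$ and queue $i_tu_t$, do the following.
\begin{enumerate}
\item Draw $v_t$ independently of the past. Its length is $0$, $1$ or $2$ with probability $1/3$ each, and its letters are independent and uniform.
\item Draw $j_t$ from the distribution of the class $(\sigma_t,\phi_t,v_t)$.
\item If $v_t\neq\emp$, pass to state $\Delta(\sigma_t,i_t,v_t)$ and queue $u_tv_t$. If $|v_t|=1$, keep the bit. If $|v_t|=2$, keep it with probability $\zeta$ and otherwise set it to $0$.
\item If $v_t=\emp$, end the run, put $N=t$, and draw $l\in\{1,2,4,5\}$ with probabilities
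\begin{equation}\label{E:pl}
p_l(j_t)=\tfrac14+\tfrac1{100}\bigl(s(\sigma_t)+\alpha\phi_t\bigr)s_l>0 .
\end{equation}
\end{enumerate}
Since $j$ determines its class, these rules define transition probabilities $P(j'\mid j,i)$ from $(j_t,i_t)$ to $j_{t+1}$ whenever the class of $j$ has $v\ne\emp$. We write $\Ex$ for expectation over this run, which is separate from the statistical model.

Given the lengths of the words $v_t$, the letters in the queue are independent and uniform. If $|u_N|=n$, the run consists of $n$ blocks. Each block has any number of words of length one, followed by one word of length two or, in the last block, zero. Each block contributes the factor $(\chi/3)/(1-\chi/3)=\rho$ to $\Ex\chi^{N+1}$. Hence, for every nonempty word $u$,
\begin{equation}\label{E:law}
\Ex[\chi^{N+1};u_N=u]=(\rho/k)^{|u|},\qquad \Ex[\chi^{N+1}\phi_N;u_N=u]=(\rho/k)^{|u|}\zeta^{|u|-1}.
\end{equation}

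\subsection{The moves}

Let
\[
x_*=\frac{\eps}{1-\eps},\qquad y_*=\frac{\eps^3}{1-\eps^3},\qquad K=[0,x_*]\times[0,y_*],\qquad \bar y=\frac{1+y}{1+y_*/2}.
\]
For a letter $i$ put $D_i(t)=i+t/B$. For a word put $D_{iu}=D_i\circ D_u$, with $D_\emp$ the identity. Then $D_u(t)=D_u(0)+B^{-|u|}t$ and $D_1(\xi)=\xi$.

A map $t\mapsto\lambda(1+t)$ has only one parameter, so one step of the automaton will take two moves. For $1\le j\le J$ and $i\in\Sigma$, define
\[
g_0=1+\frac{x_*}2,\qquad g_j=1+\eta kj,\qquad \lambda_{ji}=g_j(1+\eta i-\eta^2)-1,\qquad \psi_{ji}=\frac{\eta^2g_j}{\lambda_{ji}} .
\]
Put $X_j(x)=((1+x)/g_j-1)/\eta$ for $0\le j\le J$, and $X_{ji}(x)=(x/\psi_{ji}-1)/\eta$. Substitution gives
\begin{equation}\label{E:xid}
X_j\bigl(\lambda_{ji}(1+x)\bigr)=D_i\bigl(X_{ji}(x)\bigr),\qquad X_{ji}\Bigl(\frac{\psi_{ji}}{g_{j'}}(1+x)\Bigr)=X_{j'}(x)\quad(0\le j'\le J).
\end{equation}
For $v\in\Sigma\cup\Sigma^2$ and $l\in\{1,2,4,5\}$, define
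\[
\lambda'_v=\eta\bigl(1+D_v(-1)\bigr)-B^{-|v|},\quad \psi'_v=\frac{B^{-|v|}}{\lambda'_v},\quad
\lambda'_\emp=\eta(1+\xi-3\eta),\quad \psi'_{\emp,l}=\frac{l\eta^2}{\lambda'_\emp(1+y_*/2)} .
\]
All four are positive and $O(\eta)$. Put $Y(y)=y/\eta-1$ and $Y_v(y)=Y(\lambda'_v(1+y))$ for $v\in\mathcal V$. Then
\begin{equation}\label{E:yid}
Y_v\bigl(\psi'_v(1+y)\bigr)=D_v\bigl(Y(y)\bigr)\quad(v\ne\emp),\qquad Y_\emp\bigl(\psi'_{\emp,l}(1+y)\bigr)=\xi-3\eta+l\eta\bar y .
\end{equation}

The moves are listed below. The numbers $x_0\in(0,\eps/2]$ and $y_0\in(0,\eps^3/2]$ are rationals to be chosen later. The last three rows are repeated for every $(j,i)$, and $v$ denotes the word in the class of $j$. Moves of weight zero are omitted.
\[
\begin{array}{l|ccc}
 & w & \lambda & \lambda'\\\hline
\mo & w_\mo & \eta^2 & \eta^2\\
\mz & \eps & \eps & \eps^3\\
\mq & \eps & \eps/2 & \eps^3/2\\
\ma & \eps & (x_*+x_0)/4 & (y_*+y_0)/4\\
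\text{first move} & \eps^2 & \lambda_{ji} & \lambda'_v\\
\text{second moves if $v\neq\emp$, one for each $j'$} & \chi\eps^{-10}P(j'\mid j,i) & \psi_{ji}/g_{j'} & \psi'_v\\
\text{second moves if $v=\emp$, one for each $l$} & \chi\eps^{-10}p_l(j) & \psi_{ji}/g_0 & \psi'_{\emp,l}
\end{array}
\]
The first move of $(j,i)$ forms a \emph{group} with \emph{site} $\eta(kj+i)$. Its second moves form a group with site $\eta/(kj+i)$. A group with site $z$ has total weight at most $\eps^2$, and its moves have $\lambda=z(1+O(\eps))$ and $\lambda'=O(\eta)$. Different groups have sites that differ by a factor of at least $1+2\eps_0$, where $\eps_0=1/(2k(J+1))$.

To each group we attach one \emph{padding move}, chosen so that the group together with it has
\begin{equation}\label{E:pad}
\sum w_e=\eps,\qquad \sum w_e\lambda_e=\eps(1+\eps_0)z,\qquad \sum w_e\lambda'_e=\eps\eta .
\end{equation}
The padding move has positive weight, $\lambda=(1+\eps_0)z(1+O(\eps))$ and $\lambda'=\eta(1+O(\eps))$.

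This completes the system of moves. We have $\varrho=w_\mo+O(\eps)<1$. Every move maps $K$ into itself, and
\begin{equation}\label{E:half}
A_eK\subset[0,x_*/2]\times[0,y_*/2]\quad(e\ne\mz),\qquad A_\mz K\subset\{x\ge\eps\}.
\end{equation}

For a nonempty word $u$, define the affine functions
\[
\ell_{j,iu}=X_j(x)-D_{iu}(Y(y)),\quad \ell'_{j,iu,v}=X_{ji}(x)-D_u(Y_v(y)),\quad \ell^{\out}_{u,l}=X_0(x)-D_u(\xi-3\eta+l\eta\bar y).
\]
The next lemma says that $T$ advances the random run, up to an affine remainder.

\begin{lemma}\label{L:step}
There are rational affine functions $Z^0_{jiv},Z^1_{jiv},Z^2_{jiv}$, for $1\le j\le J$, $i\in\Sigma$ and $v\in\mathcal V$, that do not depend on the partition, its distributions, $\alpha$, $x_0$ or $y_0$, and have the following property. Let $v$ be the word in the class of $j$, and write $\ell=\ell_{j,iu}$ and $\ell'=\ell'_{j,iu,v}$. Then on $K$
\begin{equation}\label{E:step}
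T\bigl(\ell^-+\eps^{10}(\ell')^-\bigr)=\eps^{10}(\ell')^-+\chi\,\bar\ell+Z^0_{jiv}+D_u(0)Z^1_{jiv}+B^{-|u|}Z^2_{jiv},
\end{equation}
where $\bar\ell=\sum_{j'}P(j'\mid j,i)\,\ell^-_{j',uv}$ if $v\neq\emp$, and $\bar\ell=\sum_lp_l(j)(\ell^{\out}_{u,l})^-$ if $v=\emp$. Also, on $K$,
\begin{equation}\label{E:outstep}
T(\ell^{\out}_{u,l})^+=\eps\,\ell^{\out}_{u,l}\circ A_\mz .
\end{equation}
On $K_0$ both relations hold with $\ge$ in place of $=$.
\end{lemma}

\begin{proof}
On $K$ we have $D_{iu}(Y)=i+O(\eta^2)$ and $D_u(Y_v)=O(1)$. So each of $\ell$ and $\ell'$ increases in $x$, and vanishes only at $x=z(1+O(\eta))$. Here $z$ is the site of the first group of $(j,i)$ for $\ell$, and of the second group for $\ell'$. We call this the function's own group. A move $e$ maps $K$ into the strip $\lambda_e\le x\le\lambda_e(1+x_*)$. Composing either function with $A_e$ therefore gives three cases.

\emph{The result is positive on $K$.} This happens for $\ma,\mq,\mz$, for the padding move of the own group, and for all moves of groups with larger site, padding included. These moves contribute nothing.

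\emph{The result is negative on $K$.} This happens for $\mo$ and for all moves of groups with smaller site, padding included. Their contribution is affine. For an affine function $g=g^0+g^1x+g^2y$,
\[
\sum w_e\,g\circ A_e=g^0\sum w_e+g^1(1+x)\sum w_e\lambda_e+g^2(1+y)\sum w_e\lambda'_e ,
\]
and the three sums are fixed by \eqref{E:pad} and the definition of $\mo$. The coefficients of $\ell$ and $\ell'$ are affine in $D_u(0)$ and $B^{-|u|}$. This gives the three terms with $Z$, by a formula that makes sense for every $v\in\mathcal V$.

\emph{The move belongs to the own group.} By \eqref{E:xid}, the first move sends $\ell$ to $B^{-1}\ell'$, and $\eps^2B^{-1}=\eps^{10}$. By \eqref{E:xid} and \eqref{E:yid}, the second moves send $\ell'$ to $\ell_{j',uv}$ or $\ell^{\out}_{u,l}$.

This proves \eqref{E:step}. On $K$, the function $\ell^{\out}_{u,l}$ increases in $x$ and vanishes only at points with $x_*/2<x\le x_*/2+O(\eta)$. So \eqref{E:outstep} follows from \eqref{E:half}. In each case other than the own group, we replaced a positive or negative part by one of the two affine functions of which it is the maximum. This gives the inequalities on $K_0$.
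\end{proof}

We now choose the partition. Tverberg's theorem \cite{Tverberg} states that any family of at least $(n+1)(r-1)+1$ points in $\mathbb R^n$ can be split into $r$ parts whose convex hulls have a common point. For each $j$, list the coefficients of $Z^0_{jiv},Z^1_{jiv},Z^2_{jiv}$ over all $i$ and $v$. This gives $J$ points in dimension $9k|\mathcal V|$, which were defined without reference to the partition. By the choice of $J$, there are parts indexed by the classes, and distributions on them, such that
\begin{equation}\label{E:tverberg}
\text{the means of }Z^0_{jiv},\ Z^1_{jiv},\ Z^2_{jiv}\text{ over $j$ are the same for all classes.}
\end{equation}
Once the parts are fixed, this is a feasible system of rational linear constraints on the distributions, so they can be taken rational. We fix them from now on.

\subsection{The value function}

Let $\kappa$ be a large integer, and put
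\[
L_\infty=\frac{12(\kappa+2)}{\eps}\Bigl(x-\frac{3\eps}4\Bigr)-y .
\]
Along the random run write $\ell_t=\ell_{j_t,i_tu_t}$, $\ell'_t=\ell'_{j_t,i_tu_t,v_t}$ and $\ell_{\out}=\ell^{\out}_{u_N,l}$. Define the bounded function
\begin{equation}\label{E:U}
U=-\kappa\Bigl(y-\frac{y_*}2\Bigr)+L_\infty^++\Ex\Bigl[\sum_{t=0}^N\chi^t\bigl(\ell_t^-+\eps^{10}(\ell'_t)^-\bigr)+\chi^{N+1}\ell_{\out}^+\Bigr]
\end{equation}
on $K_0$. All terms but the first are nonnegative, and $L_\infty>3\kappa$ on $K_0\cap\{x\ge\eps\}$. Hence
\begin{equation}\label{E:positive}
U\ge0\ \text{ where }y\le y_*/2,\qquad U>0\ \text{ where }x\ge\eps .
\end{equation}

\begin{proposition}\label{P:U}
For all sufficiently large $\kappa$, and for all admissible $\alpha,x_0,y_0$, there is a positive rational problem with $M=2$ and initial state $(3,3)$ that contains the moves above and satisfies
\[
(h-W)/\pi_0=C\ge U\ \text{ on }K_0,\qquad C=U\ \text{ on }K .
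\]
Its parameter $p$ is $1-w_\mo+O(\eps)$.
\end{proposition}

\begin{proof}
Let $Z_t$ be the sum of the last three terms of \eqref{E:step} at stage $t$. By \eqref{E:half}, $TL_\infty^+=\eps L_\infty\circ A_\mz$ on $K$, with $\ge$ on $K_0$. Apply Lemma~\ref{L:step} to each term of \eqref{E:U}, and use $g^+-g^-=g$ for $g=\ell_0$ and $g=\ell_{\out}$. The sum over $t$ telescopes. We obtain $U=H+TU$ on $K$ and $U\le H+TU$ on $K_0$, where $H=m+\Ex\ell_0^++L_\infty^+$ and
\begin{equation}\label{E:m}
m=-\kappa(I-T)\Bigl(y-\frac{y_*}2\Bigr)-\Ex\ell_0-\eps L_\infty\circ A_\mz
+\Ex\bigl[\chi^{N+1}(\ell_{\out}-\eps\,\ell_{\out}\circ A_\mz)\bigr]-\Ex\sum_{t=0}^N\chi^tZ_t .
\end{equation}

The affine function $m$ has rational coefficients. This is clear for the first three terms. For the other two, note that a uniform word $u$ of length $n$ gives $D_u(0)$ the mean $\frac{k-1}2\xi(1-B^{-n})$. The conditional mean of $l$ under \eqref{E:pl} is always $3$, so by \eqref{E:law}
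\[
\Ex[\chi^{N+1}\ell_{\out}]=\sum_{u\ne\emp}(\rho/k)^{|u|}\bigl(X_0(x)-D_u(\xi-3\eta+3\eta\bar y)\bigr).
\]
This is a finite combination of geometric series with rational data. In the last term of \eqref{E:m}, the index $j_t$ is drawn from the distribution of its class. By \eqref{E:tverberg} we may replace $Z^0,Z^1,Z^2$ by their common means, which depend only on $(i_t,v_t)$. The state of the automaton has now disappeared. Given $N\ge t$ and $|u_t|$, the variables $i_t,u_t,v_t$ are independent, with $i_t$ and $u_t$ uniform. Hence $\Ex[Z_t;N\ge t]$ is a combination of
\[
\Ex[1;N\ge t]=(2/3)^t\qquad\text{and}\qquad\Ex[B^{-|u_t|};N\ge t]=B^{-1}\bigl((1+B^{-1})/3\bigr)^t
\]
whose coefficients are rational affine functions independent of $t$. Its sum against $\chi^t$ is rational as well.

The function $\Ex\ell_0^++L_\infty^+$ has the form $\sum_LL^+$ required in Proposition~\ref{P:realize}. Indeed, each function involved increases in $x$, decreases in $y$ and is negative at $(-1,-1)$. Moreover $\sum_L\beta_L=1+\eta^3$. The coefficient of $y$ in \eqref{E:m} is $-\kappa(1-\sum w_e\lambda'_e)\le-\frac34\kappa$, plus a number that does not depend on $\kappa,\alpha,x_0,y_0$. So Proposition~\ref{P:realize} applies for large $\kappa$. Finally, \eqref{E:half} and \eqref{E:positive} give $U\ge0$ on every $A_eK$, and Corollary~\ref{C:verify} completes the proof.
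\end{proof}

It remains to read the outputs of the machine from $U$. For a nonempty $\omega\in\{0,2\}^*$ and $y\in[0,y_*]$, let $r(\omega,y)$ be the point $(x,y)$ with $X_0(x)=D_\omega(\xi)$. It lies in $K$, since $x=x_*/2+O(\eta)$. Define
\begin{align*}
F_\omega(\bar y)&=\frac14\sum_l\sum_{u\ne\emp}(\rho/k)^{|u|}\bigl(D_\omega(\xi)-D_u(\xi-3\eta+l\eta\bar y)\bigr)^+,\\
\Theta_\omega&=\frac{3\eta}{100}\,\Ex\bigl[\chi^{N+1}s(\sigma_N)B^{-|u_N|};\ u_N\in\omega1^*\bigr].
\end{align*}
By Lemma~\ref{L:queue}, $\Theta_\omega$ has sign $\sg(\omega)$, and it is zero when $\sg(\omega)=0$.

\begin{lemma}\label{L:read}
(a) For every such $\omega$ and $y$,
\[
U(r(\omega,y))=-\kappa\Bigl(y-\frac{y_*}2\Bigr)+F_\omega(\bar y)+\alpha\,\frac{3\eta}{100}\,\frac{\zeta^{2|\omega|-1}}{1-\zeta^2}+\Theta_\omega .
\]

(b) There are rationals $F_0>0$ and $F_1$, depending only on $k$ and $\eps$, such that $F_{0^n}(\bar y)=\zeta^n\bigl(F_0-F_1(\bar y-1)\bigr)$ for all $n\ge1$ and $y\in[0,y_*]$.
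\end{lemma}

\begin{proof}
(a) At $r(\omega,y)$ the functions $L_\infty^+$, $\ell_t^-$ and $(\ell'_t)^-$ all vanish, and $\bar y\in[\frac34,\frac32]$. In $\Ex[\chi^{N+1}\ell_{\out}^+]$, the term $\frac14$ of \eqref{E:pl} gives $F_\omega(\bar y)$, by \eqref{E:law}. The other term of \eqref{E:pl} involves
\[
\sum_ls_l(\ell^{\out}_{u,l})^+=B^{-|u|}\sum_ls_l\,(z-l\eta\bar y)^+,\qquad z=D_u^{-1}(D_\omega(\xi))-\xi+3\eta .
\]
The last sum vanishes unless $\eta\bar y<z<5\eta\bar y$, and it equals $z$ when $2\eta\bar y\le z\le4\eta\bar y$.

The number $D_\omega(\xi)$ has the digits $\omega111\cdots$ in base $B$. If $u\in\omega1^*$, then $z=3\eta$. If $u$ is a proper prefix of $\omega$, the next digit is $0$ or $2$, so $|z|=1+O(\eta)$. If $u$ is not a prefix of $\omega111\cdots$, then $|D_\omega(\xi)-D_u(\xi)|\ge B^{1-|u|}/2$, so $|z-3\eta|\ge B/2$. The displayed expression is thus $3\eta B^{-|u|}$ for $u\in\omega1^*$, and zero for all other $u$. The part of \eqref{E:pl} with $s(\sigma_N)$ gives $\Theta_\omega$. By \eqref{E:law} and $\rho/(kB)=\zeta$, the part with $\phi_N$ gives $\alpha\frac{3\eta}{100}\sum_{n\ge|\omega|}\zeta^{2n-1}$.

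(b) If $u$ does not begin with $0^n$, then $D_u(\xi-3\eta+l\eta\bar y)\ge B^{1-n}/2>D_{0^n}(\xi)$, and its term vanishes. Removing the prefix $0^n$ from the other words gives $F_{0^n}=\zeta^nF$, where
\[
F(\bar y)=\frac14\sum_l\sum_{u\in\Sigma^*}(\rho/k)^{|u|}\bigl(\xi-D_u(\xi-3\eta+l\eta\bar y)\bigr)^+ .
\]
The empty word contributes $\eta(6-3\bar y)/4$. Words beginning with $1$ contribute $\zeta F(\bar y)$, because $D_1(\xi)=\xi$. Words beginning with a larger letter contribute nothing. For words beginning with $0$, every bracket is positive, and summing geometric series gives a rational affine function of $\bar y$. Solving for $F$ shows that it is a rational affine function with $F(1)>0$.
\end{proof}

\subsection{A problem with no computable optimal strategy}

We can now place the outputs of the machine on states that every optimal strategy must visit.

\begin{theorem}\label{T:main}
Let $I_{\mathrm{stop}}$ and $I_{\mathrm{cont}}$ be disjoint recursively enumerable subsets of $\{0,1,2,\ldots\}$. There is a positive rational problem with $M=2$, and three of its symbols $\ma,\mz,\mq$, with the following properties.

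(a) We have $W<h$ at the initial state and after each word $\ma\mz^n$, $n\ge0$.

(b) After the word $\ma\mz^{8n}\mq$, we have $W>h$ if $n\in I_{\mathrm{stop}}$, $W<h$ if $n\in I_{\mathrm{cont}}$, and $W=h$ otherwise.

The parameter $p$ can be taken arbitrarily close to any given number in $(0,1)$.
\end{theorem}

\begin{proof}
Use the machine that guesses $n$ and enumerates both sets until $n$ appears. It then outputs $0^{n+1}$, with sign $-1$ if $n\in I_{\mathrm{stop}}$ and $+1$ if $n\in I_{\mathrm{cont}}$. Choose
\[
\alpha=\frac{100\,\zeta(1-\zeta^2)F_0F_1}{3\eta\kappa(1+y_*/2)},\qquad x_0=\frac{2\eta g_0\xi}{\eps B},\qquad y_0=\frac{2F_0\zeta}{\kappa\eps^3}.
\]
These are admissible when $\kappa$ is large. Take the problem given by Proposition~\ref{P:U}. The statement about $p$ follows by choosing $w_\mo$ and then $\eps$.

The initial state is $(3,3)$, and the state after $\ma\mz^n$ is $(x_*+\eps^nx_0,\ y_*+\eps^{3n}y_0)$. These points lie in $K_0\cap\{x\ge\eps\}$, where $C\ge U>0$ by \eqref{E:positive}. This proves (a).

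The state after $\ma\mz^{8n}\mq$ is
\[
\Bigl(\frac{x_*}2+\frac\eps2B^{-n}x_0,\ \frac{y_*}2+\frac{\eps^3}2\zeta^ny_0\Bigr)=r\Bigl(0^{n+1},\ \frac{y_*}2+\frac{F_0\zeta^{n+1}}\kappa\Bigr).
\]
It lies in $K$, so $C=U$ there. By Lemma~\ref{L:read},
\[
U=-F_0\zeta^{n+1}+\zeta^{n+1}\Bigl(F_0-\frac{F_1F_0\,\zeta^{n+1}}{\kappa(1+y_*/2)}\Bigr)+\alpha\,\frac{3\eta}{100}\,\frac{\zeta^{2n+1}}{1-\zeta^2}+\Theta_{0^{n+1}}=\Theta_{0^{n+1}} .
\]
Thus $h-W$ has sign $\sg(0^{n+1})$, which proves (b).
\end{proof}

\begin{theorem}\label{T:uncomputable}
There is a positive rational problem with $M=2$ for which the following hold.

(a) No optimal strategy is computable.

(b) The halting problem reduces to deciding whether a given rational state lies in the stopping region $\Gamma$.

(c) Any optimal strategy, used as an oracle, computes an optimal strategy for every rational problem with any number of alternatives.
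\end{theorem}

\begin{proof}
Code pairs of integers as integers $\langle e,n\rangle$. Let $I_{\mathrm{stop}}$ and $I_{\mathrm{cont}}$ consist of the codes for which program $e$ on input $n$ halts with output $0$ and with output $1$, respectively. Apply Theorem~\ref{T:main}. By Lemma~\ref{L:optimal}, an optimal strategy reaches every word $\ma\mz^{8n}\mq$. The set $S$ of those $n$ at which it stops contains $I_{\mathrm{stop}}$ and is disjoint from $I_{\mathrm{cont}}$.

(a) If $S$ were decidable, some program $e$ would output $1$ on input $n$ when $\langle n,n\rangle\in S$, and $0$ otherwise. Taking $n=e$ gives a contradiction.

(b) The state after $\ma\mz^{8n}\mq$ is rational and computable from $n$. It lies outside $\Gamma$ exactly when $n\in I_{\mathrm{cont}}$, and the halting problem reduces to membership in this set.

(c) Take any rational problem. By \eqref{E:truncation}, some program $e$, given a code $n$ of a word of positive probability, outputs $0$ if $W>h$ after that word, outputs $1$ if $W<h$, and runs forever otherwise. Stop when $\langle e,n\rangle\in S$, with a decision that minimizes $h_j$. This strategy is optimal by Lemma~\ref{L:optimal}.
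\end{proof}

\begin{remark}
Randomization does not help. Lemma~\ref{L:optimal} holds with the same proof for randomized strategies. An optimal one therefore stops after $\ma\mz^{8n}\mq$ with probability $1$ for $n\in I_{\mathrm{stop}}$, and with probability $0$ for $n\in I_{\mathrm{cont}}$. Computing this probability to within $1/3$ would separate the two sets.
\end{remark}

\section{Special cases and consequences}\label{sec:special}

\subsection{Shiryaev's problem and the test of two hypotheses}

In both classical problems the posterior moves on a line segment, and this rules out the behavior found above.

\begin{proposition}\label{P:classical}
A rational problem has a computable optimal strategy if $M=1$, or if $M=2$ and $p_0=1$.
\end{proposition}

\begin{proof}
For each decision $j$, the state with $\pi_j=1$ is an endpoint of the segment, and $W-h_j\ge c>0$ there. A concave function that is positive at an endpoint of a segment has at most one zero on it. So $W=h$ at no more than two states. Store those of them that are rational in the algorithm, and let it stop there. At any other state that can be reached, let it approximate $W-h$ by \eqref{E:truncation} until the sign is certain. Lemma~\ref{L:optimal} shows that the resulting strategy is optimal.
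\end{proof}

Conversely, Theorem~\ref{T:uncomputable}(a) extends to rational problems with any $M\ge2$. Split the second alternative into identical copies and charge nothing for confusing them. Thus every rational problem with $M$ alternatives has a computable optimal strategy if and only if $M=1$.

\subsection{Finite precision}

The construction also limits the speed of numerical schemes for a fixed problem.

\begin{proposition}
Unless $\mathrm P=\mathrm{NP}$, there is a positive rational problem with $M=2$ for which no algorithm computes $V(\pi)$ to within $2^{-n}$ in time polynomial in $n$ and the length of the rational state $\pi$.
\end{proposition}

\begin{proof}
Use the machine that guesses a Boolean formula and an assignment and, if the assignment satisfies the formula, outputs the code $\omega$ of the formula with sign $+1$. Apply Proposition~\ref{P:U} twice, with $\alpha=0$ and the same other choices: once with the sign map $s$, and once with $s$ replaced by $0$. At $r(\omega,y_*/2)$ we have $G=U$ in both problems, by \eqref{E:positive}. By Lemma~\ref{L:read}(a), the two values differ by $\Theta_\omega$.

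This number is zero for an unsatisfiable formula. For a satisfiable one it is at least $2^{-\mathrm{poly}(|\omega|)}$, by Lemma~\ref{L:queue}(b), since each word $v\in\mathcal V$ is drawn with probability at least $1/(3k^2)$. The point $r(\omega,y_*/2)$ has polynomial length, and $\pi_0$ is bounded below on $K$. Polynomial-time algorithms for both value functions would therefore decide satisfiability.
\end{proof}

\subsection{Ties and the scope of the result}

Theorem~\ref{T:uncomputable} depends on infinitely many exact ties between stopping and continuing. These cannot be told apart from very small preferences in either direction. Such ties are exceptional. In a positive problem, the value of $W-h$ after a given word increases strictly with $c$, so ties occur for only countably many real values of $c$. Small margins cause difficulty even without ties. In Theorem~\ref{T:main} we may take $I_{\mathrm{stop}}$ to be any decidable set and $I_{\mathrm{cont}}$ its complement. None of the words $\ma\mz^{8n}\mq$ is then a tie, yet no single computable bound covers the time needed to act optimally on them in all such problems.

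The alphabets constructed here are finite but large, and the theorems say nothing about a particular family such as Gaussian mean shifts. The proof uses both the unknown change time, which makes the order of the observations matter, and the choice between two decisions, which supplies the functions $L^+$. We do not know whether a computable optimal strategy always exists for testing three or more hypotheses without a change, or for detection with several alternatives and no identification.

\end{document}
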